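\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\newcommand{\oi}[1]{\mathopen{]}#1\mathclose{[}}

\title[Hitting times and spectral gaps]{Hitting times and spectral gaps of linear
diffusions: a short proof from the Green formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a positively recurrent diffusion on $\R$ with scale function $S$ and
speed measure $m$. Loukianova, Loukianov and Song proved that, on each half-line,
the critical exponent of the hitting time of the endpoint, the spectral gap of
the killed process and the inverse of the Hardy constant coincide. They estimated
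this number within a factor $4$ and deduced bounds for the spectral gap of $X$.
We give a short proof of their theorem, with no additional assumption on $S$ or
$m$. It uses the Green formula, Fubini's theorem and the Cauchy--Schwarz
inequality, and needs no theory of Dirichlet forms.
\end{abstract}

\maketitle

\section*{Introduction}

Functions are real and Borel, and we agree that $1/\infty=0$ and $0\cdot\infty=0$.

Consider a regular, conservative and positively recurrent diffusion $X$ on $\R$,
with scale function $S$ and speed measure $m$, normalized as in
\cite[Ch.~VII]{RY}. Thus $S$ is an increasing homeomorphism of $\R$, the measure
$m$ charges every nonempty open interval, and $M=m(\R)$ is finite. Both $m$ and
$dS$ may be singular, and $m$ may have atoms.

Write $T_a$ for the hitting time of $a\in\R$. How large can $\lambda$ be if
$e^{\lambda T_a}$ is to be integrable? The answer involves four numbers attached
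to the half-line $\oi{a,\infty}$. The first two are
\begin{align*}
\lambda_a^+&=\sup\{\lambda\ge0:\ \E_xe^{\lambda T_a}<\infty\text{ for all }x>a\},\\
B_a^+&=\sup_{x\ge a}\,m(\oi{x,\infty})\,(S(x)-S(a)).
\end{align*}
The third is the spectral gap $\gamma_a^+$ of the generator of $X$ killed at
$T_a$, acting in $L^2(\oi{a,\infty},m)$. For the fourth, let $\F$ consist of those
$F\in L^2(m)$ which are primitives, with respect to $dS$, of some
$F'\in L^2(dS)$. Then $A_a^+$ is the least constant in $[0,\infty]$ for which the
Hardy inequality
\[
\int_{\oi{a,\infty}}(F-F(a))^2\,dm\le A_a^+\int_a^\infty (F')^2\,dS,\qquad F\in\F,
\]
holds. The numbers $\lambda_a^-,B_a^-,\gamma_a^-,A_a^-$ are defined likewise on
$\oi{-\infty,a}$. On the whole line, $\gamma$ is the spectral gap of the generator
of $X$ in $L^2(m)$, and $c_P$ is the least constant in the Poincar\'e inequality
\[
V(F):=\int\Big(F-\frac1M\int F\,dm\Big)^2dm\le c_P\int (F')^2\,dS,\qquad F\in\F.
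\]
The main result of Loukianova, Loukianov and Song \cite[Theorem 4.4]{LLS09}, which
is Theorem~\ref{main} below, states that
\begin{gather*}
\lambda_a^\pm=\gamma_a^\pm=1/A_a^\pm,\qquad B_a^\pm\le A_a^\pm\le 4B_a^\pm,\\
\sup_a(A_a^+\wedge A_a^-)\le c_P=1/\gamma\le\inf_a(A_a^+\vee A_a^-).
\end{gather*}

Several parts of this statement have a longer history. The estimate within a
factor $4$ goes back to Kac and Krein \cite{KK} for strings. For Hardy's
inequality it is due to Artola, Talenti, Tomaselli and Muckenhoupt \cite{Mu}; see
Kanjilal \cite{Kan} for a recent treatment of general measures. The identity
$\lambda=\gamma$ is due to Khasminskii \cite{Kh} and Friedman \cite{Fr} in bounded
domains. Pinsky \cite{Pi} obtained it on a half-line, together with the factor $4$
estimate, for operators with regular coefficients. Carmona and Klein \cite{CK}
deduced exponential moments from a spectral gap. Cattiaux, Guillin and Zitt
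\cite{CGZ} and Kulik \cite{Ku} proved the equivalence of the two properties for
symmetric diffusions in any dimension, under (hypo)ellipticity assumptions.

For general $S$ and $m$, the route taken in \cite{LLS09}, and in the journal
version \cite{LLS11}, passes through the Dirichlet form of $X$. One must identify
this form and its domain, which involves the behaviour of the resolvent at
infinity, and then invoke the theory of killed symmetric processes. In
\cite{LLS09} there are also an argument with spectral measures for
$\lambda_a^\pm\le\gamma_a^\pm$, and a combinatorial estimate of the moments of
$T_a$. None of these steps occurs below. In particular, the description of the
Dirichlet form is neither used nor reproved.

In Section~\ref{s1} we write the Green operator of a half-line as $H_aH^*$, where
$H_a$ is integration with respect to $dS$. In Section~\ref{s2} one Schur test,
applied to two weights, gives both $A_a^+\le4B_a^+$ and $\lambda_a^+\le1/A_a^+$.
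The main simplification is in Section~\ref{s3}. On centred functions with compact
support, the Green operator of $\oi{a,\infty}$ does not depend on $a$ once $a$ is
far enough to the left. The whole line can therefore be treated as the case
$a=-\infty$, and one computation gives both $\gamma_a^+=1/A_a^+$ and
$\gamma=1/c_P$. Section~\ref{s4} adds the easy inequality
$\gamma_a^+\le\lambda_a^+$ and concludes.

What we contribute is this arrangement; the individual devices are known. The test
is Schur's \cite{Sch}. It underlies Chen's variational formulas \cite{Ch05}, and
the square root weight is that of \cite{Mu}. The use of $\E_xe^{\lambda T}$ as a
Lyapunov function appears in \cite{CGZ,Ku}. Explicit inversion of a
one-dimensional generator is classical; see \cite{CLW,GS} for its use in
functional inequalities. The splitting argument of Section~\ref{ssP} is the
usual min--max one, as in \cite{LLS09}.

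Besides the Markov property, we take two textbook facts about $X$ for granted.
The first is the Green formula \cite[Ch.~VII, \S3]{RY}: for $a<x<b$ and $f\ge0$,
\begin{equation}\label{green0}
\E_x\int_0^{T_a\wedge T_b}\!f(X_t)\,dt=\int_{\oi{a,b}}
\frac{(S(x\wedge y)-S(a))(S(b)-S(x\vee y))}{S(b)-S(a)}\,f(y)\,dm(y).
\end{equation}
The second is that $X$, killed at $T_a$ or not, is $m$-symmetric
\cite[\S4.11]{IM}, so that its transition operators form a strongly continuous
semigroup of self-adjoint contractions of $L^2$. This is already needed to speak
of spectral gaps.

Replacing $X$ by $-X$ exchanges the signs $+$ and $-$, so statements about a single
half-line are proved for the sign $+$ only.

\section{Exponential integrability of hitting times}\label{s1}

\subsection{Green operator}

For $-\infty\le a<\infty$ and $x,t>a$ put
\[
H_a\varphi(x)=\int_a^x\varphi\,dS,\qquad H^*f(t)=\int_{\oi{t,\infty}}f\,dm .
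\]
Suppose that $f,\varphi$ are nonnegative, or that they are integrable on
$\oi{a,\infty}$ for $m$ and $dS$ respectively. Fubini's theorem on $\{a<t<x\}$
gives
\begin{equation}\label{adj}
\int_{\oi{a,\infty}}f\,H_a\varphi\,dm=\int_a^\infty\varphi\,H^*f\,dS .
\end{equation}
Now let $a$ be finite and let $b\uparrow\infty$ in \eqref{green0}. Paths are
bounded on bounded time intervals, so $T_b\uparrow\infty$. By monotone convergence
and \eqref{adj} with $\varphi=\1_{\oi{a,x}}$,
\begin{equation}\label{green}
\E_x\int_0^{T_a}f(X_t)\,dt=\int_{\oi{a,\infty}}(S(x\wedge y)-S(a))f(y)\,dm(y)
=H_aH^*f(x)
\end{equation}
for $x>a$ and $f\ge0$. Since $M<\infty$, we have $\E_xT_a<\infty$, and
\eqref{green} extends to bounded $f$ of any sign.

\subsection{Kac formula}

\begin{prop}\label{kac}
Let $a\in\R$, $\lambda>0$ and $u(x)=\E_xe^{\lambda T_a}$. If $u$ is finite at one
point of $\oi{a,\infty}$, then it is finite at all of them. In that case the
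function $w=H^*u$ satisfies
\[
0<w<\infty,\qquad H^*H_aw\le w/\lambda\qquad\text{on }\oi{a,\infty}.
\]
\end{prop}

\begin{proof}
Take expectations in $e^{\lambda T_a}-1=\lambda\int_0^{T_a}e^{\lambda(T_a-t)}dt$.
The Markov property at time $t$ and \eqref{green} give Kac's formula (cf.\
\cite{FP})
\[
u(x)-1=\lambda\,\E_x\int_0^{T_a}u(X_t)\,dt=\lambda H_aw(x),\qquad x>a,
\]
as an identity in $[0,\infty]$. The function $w$ is positive and nonincreasing.
If $u(x_0)<\infty$, then $w$ is $dS$-integrable on $\oi{a,x_0}$. By monotonicity
it is then finite on $\oi{a,\infty}$ and integrable on every $\oi{a,x}$, so $u$ is
finite. Finally, apply $H^*$ to the inequality $H_aw\le u/\lambda$.
\end{proof}

\section{Hardy and Poincar\'e constants}\label{s2}

Let $\C$ be the set of compactly supported $\varphi$ with $\int\varphi^2dS\le1$.
Then
\begin{equation}\label{sup}
A_a^+=\sup_{\varphi\in\C}\int_{\oi{a,\infty}}(H_a\varphi)^2\,dm,\qquad
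c_P=\sup_{\varphi\in\C}V(H_{-\infty}\varphi).
\end{equation}
Indeed, the primitives of any $\varphi\in\C$ are bounded, hence belong to $\F$.
Conversely, given $F\in\F$, truncate $F'$ to $\oi{a,n}$, respectively to
$\oi{-n,n}$, and use Fatou's lemma. For $c_P$ the lemma is applied to
$V(F)=\frac1{2M}\iint(F(x)-F(y))^2dm(x)\,dm(y)$.

\subsection{Half-line}

\begin{theo}\label{hardy}
For every $a\in\R$, $\ B_a^\pm\le A_a^\pm\le4B_a^\pm$ and
$\lambda_a^\pm\le1/A_a^\pm$.
\end{theo}

Both upper bounds come from the following lemma.

\begin{lem}[Schur test]\label{schur}
If $0<w<\infty$ and $H^*H_aw\le cw$ on $\oi{a,\infty}$, then $A_a^+\le c$.
\end{lem}

\begin{proof}
Let $\varphi\in\C$. By Cauchy--Schwarz,
$(H_a\varphi)^2\le H_aw\cdot H_a(\varphi^2/w)$. Hence, by \eqref{adj},
\[
\int_{\oi{a,\infty}}(H_a\varphi)^2\,dm\le\int_a^\infty\frac{\varphi^2}{w}\,
H^*H_aw\,dS\le c.\qedhere
\]
\end{proof}

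\begin{proof}[Proof of Theorem~\ref{hardy}]
If $0<\lambda<\lambda_a^+$, the weight of Proposition~\ref{kac} gives
$A_a^+\le1/\lambda$. Thus $\lambda_a^+\le1/A_a^+$.

Next put $\sigma=S-S(a)$ and $w=\sigma^{-1/2}$. For $t>a$ we use \eqref{adj} with
$f=\1_{\oi{t,\infty}}$, then the bound $m(\oi{x,\infty})\le B_a^+/\sigma(x)$ and
the substitution $r=\sigma(s)$:
\[
H^*H_aw(t)=\int_a^\infty w(s)\,m(\oi{s\vee t,\infty})\,dS(s)
\le B_a^+\int_0^\infty\frac{dr}{\sqrt r\,(r\vee\sigma(t))}=4B_a^+w(t).
\]
So $A_a^+\le4B_a^+$. Lastly, for $x>a$, the choice
$\varphi=\sigma(x)^{-1/2}\1_{\oi{a,x}}$ in \eqref{sup} gives
$A_a^+\ge\sigma(x)\,m(\oi{x,\infty})$. So $A_a^+\ge B_a^+$.
\end{proof}

\subsection{Whole line}\label{ssP}

\begin{theo}\label{poincare}
For every $a\in\R$, $\ A_a^+\wedge A_a^-\le c_P\le A_a^+\vee A_a^-$.
\end{theo}

\begin{proof}
For the upper bound, use $V(F)\le\int(F-F(a))^2dm$ and add the two Hardy
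inequalities.

For the lower bound, let $0<c<A_a^+\wedge A_a^-$. By \eqref{sup} there are
$F_+,F_-\in\F$, vanishing to the left and to the right of $a$ respectively, with
$\int(F_\pm')^2dS\le1$ and $\int F_\pm^2\,dm>c$. Choose $\alpha^2+\beta^2=1$ such
that $F=\alpha F_++\beta F_-$ has $\int F\,dm=0$. Since $F_+$ and $F_-$ live on
disjoint half-lines, $\int(F')^2dS\le1$ and $V(F)=\int F^2dm>c$. Hence $c_P>c$.
\end{proof}

\section{Spectral gaps}\label{s3}

In this section $a$ is fixed in $[-\infty,\infty\mathclose{[}$, and we set
$T_{-\infty}=\infty$, $A^+_{-\infty}=c_P$ and $\gamma^+_{-\infty}=\gamma$. Let
\[
\K=L^2(\oi{a,\infty},m)\ \text{ if }a\in\R,\qquad
\K=\Big\{f\in L^2(m):\int f\,dm=0\Big\}\ \text{ if }a=-\infty,
\]
with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The semigroup
$P_tf(x)=\E_x[f(X_t);\,t<T_a]$ acts on $\K$; for $a=-\infty$ this is because $P_t$
is symmetric and $P_t1=1$. Denote its generator on $\K$ by $-L$. The operator $L$
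is self-adjoint and nonnegative, and the spectral gap is the bottom of its
spectrum:
\[
\gamma_a^+=\inf\{(Lh,h):\ h\in\operatorname{Dom}L,\ \|h\|=1\}.
\]

\begin{theo}\label{gap}
For $-\infty\le a<\infty$, $\ \gamma_a^+=1/A_a^+$. In particular $\gamma=1/c_P$.
\end{theo}

Let $\D$ be the space of bounded elements of $\K$ that vanish outside a bounded
set. It is dense in $\K$: truncate and, if $a=-\infty$, restore the zero mean with
a multiple of $\1_{[0,1]}$. On $\D$ we can invert $L$ explicitly.

\begin{lem}\label{poisson}
For each $f\in\D$ there is $v_f\in\operatorname{Dom}L$ with
\[
Lv_f=f,\qquad (v_f,f)=\int_a^\infty(H^*f)^2\,dS .
\]
\end{lem}

\begin{proof}
The function $H^*f$ is bounded and vanishes near $+\infty$. If $a=-\infty$ it also
vanishes to the left of the support of $f$, because $\int f\,dm=0$. So
$v=H_aH^*f$ is bounded, and $\int_{\oi{a,\infty}}vf\,dm=\int_a^\infty(H^*f)^2dS$
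by \eqref{adj}. We claim that
\begin{equation}\label{dynkin}
v(x)-\E_x[v(X_t);\,t<T_a]=\E_x\int_0^{t\wedge T_a}f(X_s)\,ds,\qquad x>a,\ t>0.
\end{equation}
For finite $a$ this follows from \eqref{green} and the Markov property at time
$t$. For $a=-\infty$, take a real $b$ to the left of $x$ and of the support of
$f$. Then $v=H_bH^*f$ on $\oi{b,\infty}$, so \eqref{dynkin} holds with $T_b$ in
place of $T_a$. As $b\downarrow-\infty$ we have $T_b\uparrow\infty$, and the claim
follows by bounded convergence.

Let $v_f=v$ if $a$ is finite, and $v_f=v-\frac1M\int v\,dm$ otherwise. Then
$v_f\in\K$, its scalar product with $f$ is as stated, and \eqref{dynkin} reads
$v_f-P_tv_f=\int_0^tP_sf\,ds$. Divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Below, $\varphi$ runs over $\C$ and $f$ over the elements of $\D$ with
$\|f\|\le1$. Since $\D$ is dense in $\K$, the supremum over $f$ of
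$(f,H_a\varphi)^2$ is the squared norm of the orthogonal projection of
$H_a\varphi$ onto $\K$. This is the quantity maximized in \eqref{sup}, whether $a$
is finite or not. By \eqref{adj} and the lemma, therefore,
\[
A_a^+=\sup_{\varphi,f}\,(f,H_a\varphi)^2
=\sup_{f,\varphi}\Big(\int_a^\infty\varphi\,H^*f\,dS\Big)^2
=\sup_f\int_a^\infty(H^*f)^2dS=\sup_f\,(v_f,f).
\]
Suppose $A_a^+<\infty$ and let $h\in\operatorname{Dom}L$. Cauchy--Schwarz for the
nonnegative form $(L\,\cdot,\cdot)$ gives
\[
(h,f)^2=(h,Lv_f)^2\le(Lh,h)(Lv_f,v_f)\le A_a^+(Lh,h).
\]
Taking the supremum over $f$ we get $\|h\|^2\le A_a^+(Lh,h)$. So
$\gamma_a^+\ge1/A_a^+$, an inequality which is trivial when $A_a^+=\infty$.
Conversely,
\[
\gamma_a^+(v_f,f)^2\le\gamma_a^+\|v_f\|^2\le(Lv_f,v_f)=(v_f,f),
\]
so $\gamma_a^+(v_f,f)\le1$ for every $f$, and $\gamma_a^+\le1/A_a^+$.
\end{proof}

\begin{rem}
In \cite{LLS09} the gap is measured on the orthogonal complement of the kernel of
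the generator. That complement is our $\K$: by Lemma~\ref{poisson}, $L$ has dense
range in $\K$, so it is injective. The two definitions therefore agree.
\end{rem}

\section{Khasminskii identity and conclusion}\label{s4}

\begin{prop}\label{easy}
For every $a\in\R$, $\ \gamma_a^\pm\le\lambda_a^\pm$.
\end{prop}

\begin{proof}
Let $0<\lambda<\gamma_a^+$. As $\P_x(T_a>t)=P_t1(x)$ and
$\|P_t\|\le e^{-\gamma_a^+t}$, we have
\[
\int_{\oi{a,\infty}}(\E_xe^{\lambda T_a}-1)\,dm(x)
=\lambda\int_0^\infty e^{\lambda t}(P_t1,1)\,dt\le\frac{\lambda M}{\gamma_a^+-\lambda}.
\]
So $\E_xe^{\lambda T_a}$ is finite for some $x>a$, and by Proposition~\ref{kac} for
all $x>a$.
\end{proof}

We can now assemble the theorem of Loukianova, Loukianov and Song.

\begin{theo}\label{main}
For every $a\in\R$ and either choice of sign,
\[
\frac1{A_a^\pm}=\gamma_a^\pm=\lambda_a^\pm,\qquad B_a^\pm\le A_a^\pm\le4B_a^\pm .
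\]
In particular $1/(4B_a^\pm)\le\lambda_a^\pm\le1/B_a^\pm$. The spectral gap of $X$
is $\gamma=1/c_P$, and
\begin{gather}
\sup_a(A_a^+\wedge A_a^-)\le c_P\le\inf_a(A_a^+\vee A_a^-),\label{b1}\\
\sup_a(\lambda_a^+\wedge\lambda_a^-)\le\gamma\le\inf_a(\lambda_a^+\vee\lambda_a^-).\label{b2}
\end{gather}
\end{theo}

\begin{proof}
Proposition~\ref{easy} and Theorems~\ref{hardy} and~\ref{gap} give
$\gamma_a^\pm\le\lambda_a^\pm\le1/A_a^\pm=\gamma_a^\pm$, the comparison with
$B_a^\pm$, and $\gamma=1/c_P$. Theorem~\ref{poincare} gives \eqref{b1}, and
\eqref{b2} follows by taking inverses.
\end{proof}

We end with a complement which is not needed above. It contains the equivalence,
stated in \cite{LLS09}, between a spectral gap and exponential moments. Splitting
the line at a balanced point is a known technique, see Chen \cite{Ch10,Ch11}, and
we claim no novelty for it.

\begin{prop}
All the inequalities in \eqref{b1} and \eqref{b2} are equalities. Moreover,
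$\gamma>0$ if and only if $\lambda_a^+\wedge\lambda_a^->0$ for some $a$, and this
then holds for every $a$.
\end{prop}

\begin{proof}
Let $a<b$ and $\varphi\in\C$, and extend $H_a\varphi$ and $H_b\varphi$ by zero to
$\R$. These functions differ everywhere by at most $(S(b)-S(a))^{1/2}$, and they
coincide if $\varphi$ vanishes to the left of $b$. By \eqref{sup},
\[
(A_b^+)^{1/2}\le(A_a^+)^{1/2}\le(A_b^+)^{1/2}+\big(M(S(b)-S(a))\big)^{1/2}.
\]
So $a\mapsto A_a^+$ is either identically infinite, or finite, continuous and
nonincreasing. It tends to $\infty$ as $a\to-\infty$, since
$A_a^+\ge B_a^+\ge m(\oi{0,\infty})(S(0)-S(a))$ for $a<0$. The mirror statements
hold for $A_a^-$.

If one of the two functions is identically infinite, then $A_a^+\wedge A_a^-$ is
the other one, which is unbounded. All three terms of \eqref{b1} are then
infinite, so $\gamma=0$, and $\lambda_a^+\wedge\lambda_a^-=0$ for all $a$.
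Otherwise $\lambda_a^+\wedge\lambda_a^->0$ for all $a$, and the continuous
function $A_a^+-A_a^-$ runs from $+\infty$ to $-\infty$. If $a_0$ is one of its
zeros, all three terms of \eqref{b1} equal $A_{a_0}^+<\infty$, so $\gamma>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} R. Carmona and A. Klein, Exponential moments for hitting times of
uniformly ergodic Markov processes, \emph{Ann. Probab.} 11 (1983), 648--655.

\bibitem{CGZ} P. Cattiaux, A. Guillin and P.-A. Zitt, Poincar\'e inequalities and
hitting times, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 95--118.

\bibitem{Ch05} M.-F. Chen, \emph{Eigenvalues, Inequalities, and Ergodic Theory},
Springer, 2005.

\bibitem{Ch10} M.-F. Chen, Speed of stability for birth--death processes,
arXiv:1004.4407.

\bibitem{Ch11} M.-F. Chen, Basic estimates of stability rate for one-dimensional
diffusions, arXiv:1111.6659.

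\bibitem{CLW} L. Cheng, R. Li and L. Wu, Exponential convergence in the Wasserstein
metric $W_1$ for one dimensional diffusions, arXiv:1703.00507.

\bibitem{FP} P. J. Fitzsimmons and J. Pitman, Kac's moment formula and the
Feynman--Kac formula for additive functionals of a Markov process,
\emph{Stochastic Process. Appl.} 79 (1999), 117--134.

\bibitem{Fr} A. Friedman, The asymptotic behavior of the first real eigenvalue of a
second order elliptic operator with a small parameter in the highest derivatives,
\emph{Indiana Univ. Math. J.} 22 (1973), 1005--1015.

\bibitem{GS} G. Germain and Y. Swan, A note on one-dimensional Poincar\'e
inequalities by Stein-type integration, arXiv:2112.02638.

\bibitem{IM} K. It\^o and H. P. McKean, \emph{Diffusion Processes and Their Sample
Paths}, Springer, 1965.

\bibitem{KK} I. S. Kac and M. G. Krein, Criteria for the discreteness of the
spectrum of a singular string, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (1958),
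no.~2, 136--153.

\bibitem{Kan} S. Kanjilal, Sharp constants and martingale proofs for two-weight
Hardy inequalities with general measures, arXiv:2611.16007.

\bibitem{Kh} R. Z. Khasminskii, On positive solutions of the equation
$\mathfrak{A}u+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{Ku} A. M. Kulik, Poincar\'e inequality and exponential integrability of
the hitting times of a Markov process, \emph{Theory Stoch. Process.} 17 (2011),
no.~2, 71--80.

\bibitem{LLS11} O. Loukianov, D. Loukianova and S. Song, Spectral gaps and
exponential integrability of hitting times for linear diffusions,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011), 679--698.

\bibitem{LLS09} D. Loukianova, O. Loukianov and S. Song, Poincar\'e inequality and
exponential integrability of hitting times for linear diffusions,
arXiv:0907.0762 (2009).

\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights,
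\emph{Studia Math.} 44 (1972), 31--38.

\bibitem{Pi} R. G. Pinsky, Explicit and almost explicit spectral calculations for
diffusion operators, \emph{J. Funct. Anal.} 256 (2009), 3279--3312.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{Sch} I. Schur, Bemerkungen zur Theorie der beschr\"ankten Bilinearformen
mit unendlich vielen Ver\"anderlichen, \emph{J. Reine Angew. Math.} 140 (1911),
1--28.

\end{thebibliography}

\end{document}
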